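\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Ric}{\operatorname{Ric}}
\begin{document}

\title{\bf Large data solutions of the Einstein--Dirac system with $T^2$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Einstein--Dirac system on $T^3$ for $T^2$-invariant data of arbitrary size. For a massless spinor and expanding Gowdy data the maximal development has a global areal foliation with range $(0,\infty)$. This extends Moncrief's vacuum theorem to a matter field whose energy has no sign. For Gowdy data with any mass and any cosmological constant, a first singularity at finite proper time requires the area of the orbits to degenerate. A variant holds for nonzero twist constants. The proof replaces the energy conditions by conservation of charge. It uses an algebraic relation between twist and spin, a bound for the mass term by the product of charge and proper time, and an interaction estimate of Bony type.
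\end{abstract}

\section{Introduction and main results}

We are concerned with the Einstein--Dirac equations
\begin{gather}
\Ric-\tfrac12(\tr_g\Ric)\,g+\Lambda g=T,\qquad
T_{ab}=\tfrac12\Imm\la\psi,\alpha_a\nabla_b\psi+\alpha_b\nabla_a\psi\ra, \label{E}\\
\alpha^a\nabla_a\psi+im\beta\psi=0 \label{Dir}
\end{gather}
for a Lorentzian metric $g$ and a spinor field $\psi$ with values in $\mathbb C^4$, where $m,\Lambda\in\mathbb R$. Components refer to an orthonormal frame $e_0,\dots,e_3$, and indices are lowered with $\eta=\mathrm{diag}(-1,1,1,1)$. We have $\alpha^0=I$, while $\alpha^1,\alpha^2,\alpha^3,\beta$ are mutually anticommuting hermitian matrices with square $I$. The scalar product is antilinear in its first argument. With sums over $j,k=1,2,3$,
\begin{equation}\label{spin}
\nabla_a\psi=e_a\psi+\tfrac12g(\nabla_ae_0,e_j)\alpha^j\psi+\tfrac14g(e_j,\nabla_ae_k)\alpha^j\alpha^k\psi .
\end{equation}

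The data consist of a metric, a second fundamental form and a spinor on $\Sigma=S^1_\theta\times T^2_{x,y}$, where $S^1=\mathbb R/2\pi\mathbb Z$ and $T^2=\mathbb R^2/\mathbb Z^2$. They are smooth, satisfy the constraint equations, and are invariant under $T^2$. For the spinor this means that its components in an invariant frame do not depend on $x,y$. We write $R$ for the area of the orbits and
$$Q=\int_\Sigma|\psi|^2\,d\mathrm{vol}$$
for the conserved charge. Two further conserved quantities are the twist constants, defined in \eqref{twist} below. For $\psi=0$ they are the usual ones. If both vanish we speak of \emph{Gowdy data}. Data are \emph{expanding} if on $\Sigma$ the gradient of $R$ is timelike and $R$ increases to the future.

In vacuum, global existence for large Gowdy data is due to Moncrief \cite{Mo}, see also Chru\'sciel \cite{Chr}. Nonzero twist constants were treated by Berger, Chru\'sciel, Isenberg and Moncrief \cite{BCIM}. There are corresponding results for Vlasov matter by Andr\'easson \cite{A}, Andr\'easson--Rendall--Weaver \cite{ARW} and Smulevici \cite{Sm}, and for fluids by LeFloch--Rendall \cite{LR}. These matter models satisfy the dominant energy condition. The Dirac field violates even the null energy condition, so that the Raychaudhuri equations give no monotonicity and the energy controls nothing.

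For the local theory of \eqref{E}, \eqref{Dir} we refer to Friedrich--Rendall \cite{FR}, M\"uller--Nowaczyk \cite{MN} and Zhao--Wu \cite{ZW}. Spatially homogeneous solutions were studied by Henneaux \cite{He}. Stability of Minkowski space was proved by Chen \cite{Ch} for $m=0$ and by LeFloch--Ma--Zhang \cite{LMZ} for $m>0$. Tresoldi \cite{Tr} recently proved the stability of Schwarzschild space under spherically symmetric massless perturbations. We know of no global result for large inhomogeneous data. Here we give such results in a class which contains gravitational waves of both polarizations.

To state them we describe the \emph{maximal development}, by which we mean the largest $T^2$-symmetric globally hyperbolic development with spacelike orbits. Its quotient by $T^2$, lifted to the universal cover, is an open set $\D\subset\mathbb R^2_{t,\theta}$ with metric $\Omega^2(-dt^2+d\theta^2)$, in which $\Sigma$ is the line $t=0$ (Prop.~\ref{local}). We put
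$$u=\tfrac12(t-\theta),\quad v=\tfrac12(t+\theta),\qquad\text{so that}\quad \partial_u=\partial_t-\partial_\theta,\quad\partial_v=\partial_t+\partial_\theta .$$
Let $\Delta(p)$ be the closed characteristic triangle with vertex $p$ and base on $t=0$. A point $p\notin\D$ is a \emph{first singularity} if $\Delta(p)\setminus\{p\}\subset\D$. If $p\notin\D$, then $\Delta(p)$ contains a first singularity: minimize $|t|$ on $\Delta(p)\setminus\D$. We denote by $\ell(p)$ the supremum of the proper lengths of causal curves in $\Delta(p)\cap\D$.

Our basic result is the following.

\begin{theorem}\label{T1}
Let $m\in\mathbb R$, and assume that the data are Gowdy data or that $\Lambda\ge0$. Put $R_*=0$ for Gowdy data and $R_*=Q/2$ otherwise. At every first singularity $p$ at least one of the following holds, the limits being taken within $\Delta(p)$:
\begin{itemize}
\item[i)] $\limsup R=\infty$,
\item[ii)] $\liminf R\le R_*$,
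\item[iii)] $m\ne0$ and $\ell(p)=\infty$.
\end{itemize}
\end{theorem}

In the massless case this leads to global existence. Let $R_{\rm lin}$ be the solution of $\partial_u\partial_vR_{\rm lin}=0$ on $\mathbb R^2$ with the same Cauchy data as $R$.

\begin{theorem}\label{T2}
Consider Gowdy data with $m=0$.
\begin{itemize}
\item[a)] If $\Lambda=0$, then $R=R_{\rm lin}$ and $\D=\{p: R_{\rm lin}>0\text{ on }\Delta(p)\}$. For expanding data the maximal development is $(0,\infty)\times T^3$. The first coordinate is $R$, and its level sets are Cauchy surfaces.
\item[b)] If $\Lambda>0$ and the data are expanding, the sets $\{t>0,\,R=\rho\}$, $\rho>\max_\Sigma R$, are compact spacelike Cauchy surfaces. The area tends to infinity along every future inextendible causal curve.
\end{itemize}
For expanding data, in both cases, there is no $C^2$ extension of the metric into which a future directed timelike geodesic leaves the maximal development.
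\end{theorem}

For massive fields we obtain a lower bound for the proper time up to a first singularity. It depends neither on the gravitational waves nor on the derivatives of the spinor.

\begin{theorem}\label{T3}
Consider Gowdy data with $\Lambda=0$ and $mQ\neq0$. At every first singularity $p$ with $\ell(p)<\infty$ the area tends to zero. If the data are expanding and $\kappa=\min_\Sigma\min(R_u,R_v)$, then every first singularity in the future satisfies
$$\ell(p)\ \ge\ \frac{2\min(\min_\Sigma R,\ \pi\kappa)}{|m|\,Q}\,.$$
\end{theorem}

Expanding vacuum Gowdy spacetimes are future geodesically complete (Ringstr\"om \cite{Ri}). This is false in the setting of Theorem \ref{T2}, as an example at the end of Section 2 shows. We do not know whether $R_*=0$ is admissible for nonzero twist constants. Spinors which carry momentum along the orbits are not considered.

The proof rests on the fact that derivatives of $\psi$ enter only the two constraint equations, which we never use in the estimates. The spin forces the twist to be nonzero even for Gowdy data, but its contribution to the equation for $R$ then cancels. The remaining source terms are controlled by the charge. The use of the charge in one space dimension goes back to Chadam \cite{Cha}, and that of its flux along characteristics to Delgado \cite{De}. The interaction estimate in Section 4 follows Bony \cite{Bo}, whose functional was applied to cubic Dirac equations by Zhang--Zhao \cite{ZZ}. The light cone argument for the gravitational waves is adapted from \cite{Mo}. First singularities are used as in Dafermos \cite{Da} and Kommemi \cite{Ko}, and the inextendibility argument is that of Dafermos--Rendall \cite{DR}.

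\section{Proof of the Theorems}

We begin by writing \eqref{E}, \eqref{Dir} as a semilinear system in one space dimension. The metric induced on the orbits has the form
$$R\big(e^P(dx+N\,dy)^2+e^{-P}dy^2\big).$$
Let $e_0,e_1$ be the lifts of $\Omega^{-1}\partial_t,\Omega^{-1}\partial_\theta$ orthogonal to the orbits, and let
$$e_2=R^{-1/2}e^{-P/2}\partial_x,\qquad e_3=R^{-1/2}e^{P/2}(\partial_y-N\partial_x).$$
Capital indices take the values $2,3$. Greek indices refer to the quotient. The \emph{twist} $f=f_Ae_A$ is defined by requiring the part of $[e_0,e_1]$ tangent to the orbits to be $-f$.

The matrices $\Gamma=-i\alpha^2\alpha^3$ and $\tau^A=-i\alpha^1\alpha^A$ are hermitian with square $I$. The matrix $\Gamma$ commutes with $\alpha^1$, whereas $\tau^2,\tau^3$ anticommute with $\alpha^1$ and with each other. We set $s_A=\la\psi,\tau^A\psi\ra$ and
\begin{equation}\label{twist}
c=f-\tfrac12s,\qquad C_x=R\,g(c,\partial_x),\qquad C_y=R\,g(c,\partial_y).
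\end{equation}
Thus Gowdy data are those with $c=0$. Furthermore we put
$$\sigma=\log(\Omega^2R),\qquad\varphi=(\Omega R)^{1/2}\psi,\qquad a=\tfrac12(I+\alpha^1)\varphi,\qquad b=\tfrac12(I-\alpha^1)\varphi,$$
$$S_\alpha=\frac12\begin{pmatrix}P_\alpha&e^PN_\alpha\\ e^PN_\alpha&-P_\alpha\end{pmatrix},\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad q_\alpha=-\tfrac12e^PN_\alpha .$$
The symbol $D_\alpha$ stands for $\partial_\alpha+\frac i2q_\alpha\Gamma$ on spinors, for $\partial_\alpha+q_\alpha\epsilon$ on vectors tangent to the orbits, and for $\partial_\alpha+2q_\alpha\epsilon$ on symmetric trace-free matrices. It is compatible with the respective norms, where $|S|^2=\tr S^2$. A direct computation gives
\begin{equation}\label{cod}
D_uS_v=D_vS_u .
\end{equation}
Finally, $f\circ c$ is the symmetric trace-free part of $f\otimes c$, and
$$M=\Omega\big(m\beta+\tfrac14c_A\tau^A\big),\qquad B=M+\frac1{8R}\la\varphi,\tau^A\varphi\ra\tau^A .$$

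\begin{prop}\label{red}
The equations \eqref{E}, \eqref{Dir} hold if and only if $C_x,C_y$ are constant, the evolution equations
\begin{gather}
D_va=-iBb,\qquad D_ub=-iBa, \label{ab}\\
R_{uv}=\Omega^2R\big(2\Lambda+\tfrac12|c|^2\big)+\la\varphi,M\varphi\ra, \label{R}\\
D_u(RS_v)+D_v(RS_u)=\epsilon\big(\la a,\Gamma a\ra S_v+\la b,\Gamma b\ra S_u\big)+\Omega^2R\,f\circ c, \label{S}\\
\sigma_{uv}=-\frac{R_uR_v}{2R^2}-\tr(S_uS_v)+\Omega^2\big(2\Lambda-|f|^2+\tfrac14f\cdot s\big) \label{sig}
\end{gather}
are satisfied, and the constraints
\begin{equation}\label{con}
\begin{aligned}
R_{uu}-\sigma_uR_u+\frac{R_u^2}{2R}+R|S_u|^2&=2\Imm\la a,D_ua\ra,\\
R_{vv}-\sigma_vR_v+\frac{R_v^2}{2R}+R|S_v|^2&=2\Imm\la b,D_vb\ra
\end{aligned}
\end{equation}
hold on $t=0$.
\end{prop}

The computation is carried out in Section 5. Given $C_x,C_y$, the vectors $c$ and $f$ are smooth functions of $R,\sigma,P,N,\varphi$ by \eqref{twist}. Hence \eqref{ab}--\eqref{sig} is a closed system, which we call the reduced system.

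Since $\beta$ and $\tau^A$ interchange the eigenspaces of $\alpha^1$, we have, with $\mu=\Omega(|m|+\frac14|c|)$,
\begin{equation}\label{alg}
|\la\varphi,M\varphi\ra|\le2\mu|a||b|,\qquad \Omega|s|\le\frac{2|a||b|}R,\qquad |B|\le\mu+\frac{|a||b|}{4R}.
\end{equation}
As $B$ is hermitian, \eqref{ab} implies
\begin{equation}\label{flux}
\partial_v|a|^2=-\partial_u|b|^2,\qquad \big|\partial_v|a|^2\big|\le2\mu|a||b|+\frac{|a|^2|b|^2}{2R}.
\end{equation}
Consequently there is a function $\Phi$ with
\begin{equation}\label{Phi}
\Phi_u=|a|^2,\qquad\Phi_v=-|b|^2,\qquad \Phi(t,\theta+2\pi)=\Phi(t,\theta)-\tfrac12Q .
\end{equation}
For a set $K$ we denote by $Q_K$ the oscillation of $\Phi$ on $K$.

The equations are invariant in form under reversal of time, up to signs which play no role in the estimates. We therefore argue for $t\geq0$. For $p=(u_1,v_1)$ we call $\mathcal R=[u_0,u_1]\times[v_0,v_1]\setminus\{p\}$ a \emph{punctured rectangle} at $p$.

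\begin{prop}\label{local}
There is a largest open set $\D\supset\{t=0\}$ which contains $\Delta(p)$ for every $p\in\D$ and carries a smooth solution of the reduced system with the given data. It is $2\pi$-periodic in $\theta$ and defines the maximal development. If $p$ is a first singularity, then
$$w=(\log R,\sigma,P,N),\quad w_u,\quad w_v,\quad\varphi$$
cannot all be bounded on a punctured rectangle at $p$.
\end{prop}

\noindent{\bf Proof:}
By \eqref{cod} the reduced system has the form
$$\partial_v(w_u,a)=F_1(w,w_u,w_v,\varphi),\qquad\partial_u(w_v,b)=F_2(w,w_u,w_v,\varphi)$$
with smooth $F_1,F_2$. Picard iteration in the supremum norm solves the Cauchy problem locally. It also solves the characteristic problem on a square whose side depends only on the supremum of the data. Solutions are unique in domains of dependence. They are smooth, because the differentiated equations are linear in the highest derivatives. The union of all domains of existence is the set $\D$, and uniqueness gives periodicity.

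We recover the four-dimensional metric by replacing $dx,dy$ in the metric of the orbits by $dx+\mathcal A^xd\theta$, $dy+\mathcal A^yd\theta$. Here $\mathcal A$ is obtained from its initial value and $\partial_t\mathcal A^x\partial_x+\partial_t\mathcal A^y\partial_y=\Omega^2f$. By Prop.~\ref{red} this is a development of the data. Conversely, the lifted quotient of any $T^2$-symmetric development has global null coordinates, obtained by following null curves to $\Sigma$. By uniqueness they embed it into $\D$.

Suppose that the listed quantities are bounded on a punctured rectangle at the first singularity $p=(u_1,v_1)$. Choose $u'<u_1$ and $v'<v_1$ close to $u_1$ and $v_1$. For small $\delta>0$ the segments $\{u'\}\times[v',v_1+\delta]$ and $[u',u_1+\delta]\times\{v'\}$ lie in $\D$, and on them the data exceed the given bound by at most $1$. The characteristic problem is then solvable on $[u',u_1+\delta]\times[v',v_1+\delta]$. This gives $p\in\D$, a contradiction. \hfill$\Box$

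\medskip
The next two propositions are proved in Sections 3 and 4. All double integrals are taken with respect to $du\,dv$.

\begin{prop}\label{apriori}
Assume $\Lambda\ge0$ or $c=0$. Consider a smooth solution of the reduced system on a punctured rectangle $\mathcal R$ such that
$$0<R_0\le R\le R_1<\infty\qquad\text{and}\qquad\iint_{\mathcal R}\mu|a||b|<\infty .$$
Then $w,w_u,w_v$ and $\varphi$ are bounded on $\mathcal R$.
\end{prop}

\begin{prop}\label{bil}
Let $K\subset\D$ be a closed characteristic rectangle or a triangle $\Delta(p)$. Let $\ell_K$ be the supremum of the lengths of causal curves in $K$. Then
\begin{equation}\label{b1}
\iint_K\Omega|a||b|\le\tfrac12Q_K\,\ell_K .
\end{equation}
If $K$ is a rectangle on which $R\ge Q_K$, then
\begin{equation}\label{b2}
\iint_K|a|^2|b|^2\le\tfrac43Q_K\Big(Q_K+\iint_K\mu|a||b|\Big).
\end{equation}
\end{prop}

\noindent{\bf Proof} of Theorem \ref{T1}.
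Suppose that i), ii) and iii) all fail at $p$. Choose a small punctured square $\mathcal R\subset\Delta(p)$ at $p$ on which $R_*<R_0\le R\le R_1$.

By \eqref{Phi} the extreme values of $\Phi$ on $\mathcal R$ are taken at the two lateral corners. These lie on a periodic achronal curve in $\D$, namely the upper boundary of the union of $\{t=0\}$, their triangles, and the periodic translates of these. Along this curve $\Phi$ is monotone and changes by $Q/2$ per period. Hence $Q_{\mathcal R}\le Q/2$. Since $m=0$ or $\ell(p)<\infty$, estimate \eqref{b1} gives
$$J_0:=|m|\iint_{\mathcal R}\Omega|a||b|<\infty .$$
For Gowdy data $\mu=|m|\Omega$, so Prop.~\ref{apriori} applies and contradicts Prop.~\ref{local}.

In the remaining case we have $\Lambda\ge0$ and $Q_{\mathcal R}\le R_0$. Let $K\subset\mathcal R$ be a closed rectangle, and put $\nu=\frac14\Omega|c|$ and $J=\iint_K\nu|a||b|$. The integral of $R_{uv}$ over $K$ is at most $2R_1$. Thus \eqref{R} and \eqref{alg} imply
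$$8R_0\iint_K\nu^2\le2(R_1+J_0+J).$$
Using the Cauchy--Schwarz inequality, \eqref{b2} and $Q_K\le R_0\le R_1$ we obtain
$$J^2\le\frac{R_1+J_0+J}{4R_0}\cdot\frac43Q_K(Q_K+J_0+J)\le\frac13(R_1+J_0+J)^2 .$$
So $J\le2(R_1+J_0)$, independently of $K$. Hence $\mu|a||b|$ is integrable on $\mathcal R$, and we conclude as before. \hfill$\Box$

\medskip
\noindent{\bf Proof} of Theorem \ref{T2}.
Here $M=0$ and \eqref{R} reads $R_{uv}=2\Lambda\Omega^2R$.

a) We have $R=R_{\rm lin}$ on $\D$, so $R_{\rm lin}>0$ on $\Delta(p)$ for $p\in\D$. Conversely, if $R_{\rm lin}>0$ on the compact set $\Delta(p)$, then by Theorem \ref{T1} this set contains no first singularity. Thus $p\in\D$.

For expanding data $\partial_uR_{\rm lin}$ and $\partial_vR_{\rm lin}$ are bounded below by a positive constant on $\mathbb R^2$. Therefore $\D=\{R_{\rm lin}>0\}$. The level sets of $R_{\rm lin}$ are periodic spacelike graphs, and every inextendible causal curve in $\D$ meets each of those with positive value exactly once.

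b) Since $R_{uv}>0$, we have $R_u,R_v\ge\kappa>0$ for $t\ge0$. The set
$$K_\rho=\{p\in\D:\ t\ge0,\ R(p)\le\rho\}$$
therefore lies in $\{t\le\rho/\kappa\}$, and it contains $\Delta(p)$ together with $p$. We claim that it is closed in $\mathbb R^2$. Otherwise it has a limit point $p\notin\D$. The interior of $\Delta(p)$ lies in $K_\rho$, so that $\min_\Sigma R\le R\le\rho$ on $\Delta(p)\cap\D$. But $\Delta(p)$ contains a first singularity, which contradicts Theorem \ref{T1}.

Thus $K_\rho$ is compact modulo the period, and every future inextendible causal curve leaves it. Since $R$ is strictly increasing along causal curves in $t\ge0$, assertion b) follows.

Finally suppose that a future directed timelike geodesic leaves the development in a $C^2$ extension. The Killing fields $\partial_x,\partial_y$ satisfy the Jacobi equation along it, whose coefficients in a parallel frame are bounded. So both fields stay bounded in this frame, and $R=|\partial_x\wedge\partial_y|$ stays bounded. This is impossible, because $R\to\infty$ along the geodesic. \hfill$\Box$

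\medskip
\noindent{\bf Proof} of Theorem \ref{T3}.
Let $p$ be a first singularity in the future with time coordinate $t$ and $\ell(p)<\infty$. The base of $\Delta(p)$ has length $2t$, so by \eqref{Phi} the oscillation of $\Phi$ on $\Delta(p)\setminus\{p\}$ is at most $\frac12Q(1+t/\pi)$. From \eqref{R}, \eqref{alg} and \eqref{b1} we get
$$\iint_{\Delta(p)}|R_{uv}|\le\tfrac12|m|Q\,(1+t/\pi)\,\ell(p).$$
Since $R(p')-R_{\rm lin}(p')=\iint_{\Delta(p')}R_{uv}$, the area has a finite limit at $p$. By Theorem \ref{T1} this limit is zero. For expanding data it follows that
$$\min_\Sigma R+\kappa t\le R_{\rm lin}(p)\le\tfrac12|m|Q\,(1+t/\pi)\,\ell(p).$$
The left hand side is at least $(1+t/\pi)\min(\min_\Sigma R,\pi\kappa)$. \hfill$\Box$

\medskip
\noindent{\bf Example.}
Let $m=\Lambda=0$. The hermitian matrix $\alpha^1\Gamma$ commutes with all $\alpha^j$. Choose unit vectors $a_0,b_0$ which are eigenvectors of both $\alpha^1$ and $\alpha^1\Gamma$, with eigenvalues $+1$ for $a_0$ and $-1$ for $b_0$. For $k\in2\mathbb Z$ put
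$$a=e^{-iku}a_0,\qquad b=e^{-ikv}b_0,\qquad g=t^{-1/2}e^{2kt}(-dt^2+d\theta^2)+t(dx^2+dy^2).$$
Then $s=f=0$, $S=0$, $R=t$ and $\sigma=\frac12\log t+2kt$. One checks \eqref{ab}--\eqref{con} at once. The data at $t=1$ are expanding Gowdy data. For $k<0$ every timelike curve has finite length, although the area tends to infinity.

\section{The a priori estimates}

This section contains the proof of Prop.~\ref{apriori}. By continuity it suffices to consider $u<u_1$ and $v<v_1$. The constants $C$ may depend on $R_0$, $R_1$, $\iint\mu|a||b|$, and the solution on the two past sides of $\mathcal R$, which are compact. Every estimate for a quantity with index $u$, or for $a$, has a counterpart with $u,v$ and $a,b$ interchanged.

\medskip\noindent{\bf Estimate for the spinor.}
By \eqref{Phi} we have $\int|b|^2dv\le Q_{\mathcal R}<\infty$ on each line $u=\mathrm{const}$. Gronwall's lemma applied to \eqref{flux} gives
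$$A(u):=\sup_v|a(u,v)|^2\le e^{Q_{\mathcal R}/2R_0}\Big(|a(u,v_0)|^2+2\int\mu|a||b|\,dv\Big).$$
Thus $A\in L^1(du)$, and likewise $\sup_u|b|^2\in L^1(dv)$. In particular $|a||b|\in L^2(\mathcal R)$.

\medskip\noindent{\bf Estimate for the area.}
The last term in \eqref{R} is integrable by \eqref{alg}. The integral of $R_{uv}$ over any closed rectangle in $\mathcal R$ has modulus at most $2R_1$. Since $\Lambda\ge0$ or $c=0$, the two terms $2\Lambda\Omega^2R$ and $\frac12|c|^2\Omega^2R$ have one and the same sign. We conclude that
\begin{equation}\label{L1}
|\Lambda|\Omega^2,\quad\Omega^2|c|^2,\quad R_{uv}\ \in L^1(\mathcal R).
\end{equation}
Therefore $\sup_v|R_u|\in L^1(du)$ and $\sup_u|R_v|\in L^1(dv)$. Moreover \eqref{alg} and \eqref{L1} show that $\Omega|s|$ and $\Omega|f|$ belong to $L^2(\mathcal R)$. Hence
$$W:=\Omega^2|f||c|\in L^1(\mathcal R).$$

\medskip\noindent{\bf Estimate for the gravitational waves.}
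Let $Z_u=R^{1/2}S_u$ and $Z_v=R^{1/2}S_v$. From \eqref{cod} and \eqref{S},
$$D_vZ_u=-\frac{R_u}{2R}Z_v+\frac1{2R}\,\epsilon\big(\la a,\Gamma a\ra Z_v+\la b,\Gamma b\ra Z_u\big)+\tfrac12\Omega^2R^{1/2}f\circ c .$$
The matrix $\epsilon Z_u$ is orthogonal to $Z_u$. We put
$$h(u)=\frac{\sup_v|R_u|+A(u)}{2R_0}\in L^1(du)$$
and define $\bar h(v)\in L^1(dv)$ symmetrically. With
$$E(u,v)=\int_{u_0}^u|Z_u(u',v)|\,du',\qquad\bar E(u,v)=\int_{v_0}^v|Z_v(u,v')|\,dv'$$
we arrive at
\begin{equation}\label{Z}
|Z_u(u,v)|\le|Z_u(u,v_0)|+h(u)\bar E(u,v)+C\int_{v_0}^{v_1}W(u,v')\,dv' .
\end{equation}
Integration of \eqref{Z} and of its counterpart yields
$$E(u,v)\le C+\int_{u_0}^uh(u')\bar E(u',v)\,du',\qquad \bar E(u,v)\le C+\int_{v_0}^v\bar h(v')E(u,v')\,dv' .$$
Let $X$ be the supremum of
$$\exp\Big(-2\int_{u_0}^uh-2\int_{v_0}^v\bar h\Big)\max(E,\bar E)$$
over a closed rectangle in $\mathcal R$ with lower corner $(u_0,v_0)$. The two inequalities give $X\le C+\frac12X$. So $E$ and $\bar E$ are bounded on $\mathcal R$.

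Returning to \eqref{Z} we find $\sup_v|S_u|\in L^1(du)$ and $\sup_u|S_v|\in L^1(dv)$. Integrating $P_u$ from the side $u=u_0$ shows that $P$ is bounded. The same then follows for $N$.

\medskip\noindent{\bf Estimate for the conformal factor.}
Each of the first two terms on the right hand side of \eqref{sig} is bounded by the product of an integrable function of $u$ and an integrable function of $v$. The last term is integrable by the estimate for the area. Thus $\sigma_{uv}\in L^1(\mathcal R)$, and $\sigma$ is bounded.

\medskip\noindent{\bf Pointwise bounds.}
We now know that $w$ is bounded. Hence so are $\Omega$ and, by \eqref{twist}, $c$ and $\mu$. From \eqref{flux} we get
$$\big|\partial_v|a|^2\big|\le C(1+|b|^2)(1+|a|^2).$$
Since $\int|b|^2dv\le Q_{\mathcal R}$, Gronwall's lemma shows that $a$ is bounded, and the same holds for $b$. Then $R_{uv}$ is bounded by \eqref{R}, and with it $R_u$ and $R_v$. Therefore $h$, $\bar h$ and $W$ are bounded, and \eqref{Z} bounds $S_u$ and $S_v$. Finally \eqref{sig} bounds $\sigma_{uv}$, and hence $\sigma_u$ and $\sigma_v$. This proves Prop.~\ref{apriori}. \hfill$\Box$

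\section{Two bilinear estimates}

We prove Prop.~\ref{bil}. The idea behind \eqref{b1} is that $\Omega|a||b|\,du\,dv$ is, up to a constant, the product of the element of charge and the element of proper time along the flow lines of the current.

\medskip\noindent{\bf Proof} of \eqref{b1}.
For $\delta>0$ let $\Phi^\delta=\Phi+\delta(u-v)$, so that $\Phi^\delta_u>0>\Phi^\delta_v$. Since $K$ is convex and causally convex, each level set of $\Phi^\delta$ in $K$ is a point or a single timelike curve. Along it $du/dv=-\Phi^\delta_v/\Phi^\delta_u$. The metric of the quotient is $-4\Omega^2du\,dv$, so the length of the curve is
$$2\int\Omega\,(-\Phi^\delta_v/\Phi^\delta_u)^{1/2}\,dv\le\ell_K .$$
Using $(\Phi^\delta,v)$ as coordinates we obtain
$$\iint_K\Omega|a||b|\le\iint_K\Omega\,(-\Phi^\delta_u\Phi^\delta_v)^{1/2}
=\int\!\!\int\Omega\,(-\Phi^\delta_v/\Phi^\delta_u)^{1/2}\,dv\,d\Phi^\delta\le\tfrac12\ell_K\operatorname*{osc}_K\Phi^\delta .$$
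Now let $\delta\to0$. \hfill$\Box$

\medskip\noindent{\bf Proof} of \eqref{b2}.
We may assume $Q_K>0$. After adding a constant to $\Phi$ we have $|\Phi|\le Q_K/2$ on $K$. By \eqref{Phi},
$$|a|^2|b|^2=-\partial_v(\Phi|a|^2)+\Phi\,\partial_v|a|^2 .$$
On each of the two sides $v=\mathrm{const}$ of $K$ we have $\int|a|^2du\le Q_K$. So the first term contributes at most $Q_K^2$ to the integral over $K$. For the second term we use \eqref{flux} and $R\ge Q_K$. This gives
$$\iint_K|a|^2|b|^2\le Q_K^2+Q_K\iint_K\mu|a||b|+\frac14\iint_K|a|^2|b|^2 ,$$
which is \eqref{b2}. \hfill$\Box$

\section{Derivation of the reduced system}

It remains to prove Prop.~\ref{red}. In this section the indices $0,1$ refer to the frame $e_0,e_1$.

\medskip\noindent{\bf The connection.}
Let $k_\alpha=e_\alpha\log R$ and $K_\alpha=\frac12k_\alpha I+S_\alpha$, and put $n_0=e_1\log\Omega$, $n_1=e_0\log\Omega$. By Koszul's formula the nonzero connection coefficients are, up to antisymmetry,
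\begin{gather*}
g(\nabla_\alpha e_0,e_1)=n_\alpha,\qquad g(e_2,\nabla_\alpha e_3)=q_\alpha,\qquad g(\nabla_Ae_\alpha,e_B)=K_{\alpha AB},\\
g(\nabla_Ae_0,e_1)=g(\nabla_1e_0,e_A)=-g(\nabla_0e_1,e_A)=\tfrac12f_A .
\end{gather*}
For $Y\in\{\partial_x,\partial_y\}$ we have $D_\alpha Y=K_\alpha Y$. Formula \eqref{spin} becomes
\begin{equation}\label{nab}
\begin{aligned}
\nabla_0\psi&=\big(D_0+\tfrac12n_0\alpha^1+\tfrac i4f_A\tau^A\big)\psi,\\
\nabla_1\psi&=\big(D_1+\tfrac12n_1\alpha^1+\tfrac14f_A\alpha^A\big)\psi,\\
\nabla_A\psi&=\big(\tfrac14f_A\alpha^1+\tfrac12K_{0AB}\alpha^B+\tfrac12K_{1AB}\alpha^B\alpha^1\big)\psi .
\end{aligned}
\end{equation}
In particular $\alpha^A\nabla_A\psi=V\psi$ with $V=\frac12k_0+\frac12k_1\alpha^1-\frac i4f_A\tau^A$. Summing, we see that \eqref{Dir} is equivalent to
$$(D_t+\alpha^1D_\theta)\varphi+i\Omega\big(m\beta+\tfrac14f_A\tau^A\big)\varphi=0 .$$
Since $f=c+\frac12s$, this is \eqref{ab}.

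\medskip\noindent{\bf The stress tensor.}
Assume \eqref{Dir} and put $\Theta_{ab}=\Imm\la\psi,\alpha_a\nabla_b\psi\ra$, so that $T$ is the symmetric part of $\Theta$. Then $\tr_gT=-m\la\psi,\beta\psi\ra$. Let $j^0=\la\psi,\Gamma\psi\ra$ and $j^1=\la\psi,\Gamma\alpha^1\psi\ra$. Using $\alpha^A\alpha^B=\delta_{AB}+i\epsilon_{AB}\Gamma$ and $\alpha^A\alpha^1=-i\tau^A$, we read off from \eqref{nab} that
$$\Theta_{AB}=-\tfrac14s_Af_B+\tfrac12j^\alpha(\epsilon K_\alpha)_{AB},\qquad\Theta_{0A}=\tfrac12(K_1s)_A,\qquad\Theta_{1A}=\tfrac12(K_0s)_A .$$
Thus
\begin{equation}\label{TAB}
T_{AB}=-\tfrac18(s_Af_B+s_Bf_A)+\tfrac12j^\alpha(\epsilon S_\alpha)_{AB}.
\end{equation}

In $\Theta_{A0}$ we eliminate $\nabla_0\psi$, and in $\Theta_{A1}$ we eliminate $\nabla_1\psi$, by means of \eqref{Dir}. The mass terms drop out, because $\alpha^A\beta$ and $i\tau^A\beta$ are antihermitian. With $\Ree\la\psi,\tau^AD_\alpha\psi\ra=\frac12(D_\alpha s)_A$ we obtain
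\begin{align*}
\Theta_{A0}&=\Ree\la\psi,\tau^A\nabla_1\psi\ra-\Imm\la\psi,\alpha^AV\psi\ra\\
&=\big(\tfrac12D_1s+\tfrac14j^1\epsilon f\big)_A-\big(\tfrac14j^1\epsilon f-\tfrac12k_1s\big)_A=\tfrac12\big((D_1+k_1)s\big)_A,\\
\Theta_{A1}&=\Ree\la\psi,\tau^A(\nabla_0+V)\psi\ra=\tfrac12\big((D_0+k_0)s\big)_A .
\end{align*}
As $D_\alpha Y=K_\alpha Y$, this means
\begin{equation}\label{Tmix}
T(e_0,Y)=\frac{e_1\big(R\,g(s,Y)\big)}{4R},\qquad T(e_1,Y)=\frac{e_0\big(R\,g(s,Y)\big)}{4R}.
\end{equation}
In the null components the terms of \eqref{nab} containing $n_\alpha$ and $f$ do not contribute, so that
\begin{equation}\label{Tnull}
T_{uu}=-\frac2R\Imm\la a,D_ua\ra,\qquad T_{vv}=-\frac2R\Imm\la b,D_vb\ra .
\end{equation}

\medskip\noindent{\bf The Einstein equations.}
Let $\bar\nabla$ be the connection of the quotient, which we also include in $D$ when it acts on Greek indices. The Kaluza--Klein formulas for the Ricci tensor (cf. \cite[Chapter 9]{Be}) read
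\begin{align*}
\Ric_{AB}&=-R^{-1}D^\alpha(RK_\alpha)_{AB}-\tfrac12f_Af_B,\\
\Ric(e_0,Y)&=\frac{e_1\big(R\,g(f,Y)\big)}{2R},\qquad \Ric(e_1,Y)=\frac{e_0\big(R\,g(f,Y)\big)}{2R},\\
\Ric_{\alpha\beta}&=\big(\Omega^{-2}(\log\Omega)_{uv}+\tfrac12|f|^2\big)\eta_{\alpha\beta}-\bar\nabla_\alpha\bar\nabla_\beta\log R-\tr(K_\alpha K_\beta).
\end{align*}
Equation \eqref{E} says that $\mathcal E:=\Ric-T+\frac12(\tr_gT)g-\Lambda g$ vanishes. We go through its components.

By \eqref{Tmix}, the mixed components vanish if and only if $C_x$ and $C_y$ are constant. By \eqref{TAB}, the trace of $\mathcal E_{AB}$ vanishes if and only if
$$\frac{R_{uv}}{\Omega^2R}=2\Lambda+m\la\psi,\beta\psi\ra+\tfrac12|f|^2-\tfrac14f\cdot s .$$
Here $\frac12|f|^2-\frac14f\cdot s=\frac12f\cdot c=\frac12|c|^2+\frac14c\cdot s$, which gives \eqref{R}. The trace-free part of $\mathcal E_{AB}$ vanishes if and only if
$$-R^{-1}D^\alpha(RS_\alpha)=\tfrac12f\circ c+\tfrac12j^\alpha\epsilon S_\alpha .$$
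Multiplication by $2\Omega^2R$ turns this into \eqref{S}. The equation $\eta^{\alpha\beta}\mathcal E_{\alpha\beta}=0$ reads
$$\eta^{\alpha\beta}\Ric_{\alpha\beta}=2\Lambda-T_{22}-T_{33}=2\Lambda+\tfrac14f\cdot s,$$
which is \eqref{sig}. By \eqref{Tnull}, the equations $\mathcal E_{uu}=\mathcal E_{vv}=0$ are \eqref{con}.

Finally, suppose that $C_x,C_y$ are constant and that \eqref{ab}--\eqref{sig} hold. Then $\mathcal E$ is trace-free, and its only possibly nonzero components are $\mathcal E_{uu}$ and $\mathcal E_{vv}$. The Dirac equation implies $\nabla^aT_{ab}=0$. Together with the contracted Bianchi identity this gives $\nabla^a\mathcal E_{ab}=0$, that is,
$$\partial_v(R\,\mathcal E_{uu})=\partial_u(R\,\mathcal E_{vv})=0 .$$
So \eqref{con} holds everywhere if it holds on $t=0$. The proof of Prop.~\ref{red} is complete. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{A} H. Andr\'easson: {\sl Global foliations of matter spacetimes with Gowdy symmetry.} Comm. Math. Phys. 206 (1999), 337--365.
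\bibitem{ARW} H. Andr\'easson, A.D. Rendall and M. Weaver: {\sl Existence of CMC and constant areal time foliations in $T^2$ symmetric spacetimes with Vlasov matter.} Comm. PDE 29 (2004), 237--262.
\bibitem{BCIM} B.K. Berger, P.T. Chru\'sciel, J. Isenberg and V. Moncrief: {\sl Global foliations of vacuum spacetimes with $T^2$ isometry.} Ann. Physics 260 (1997), 117--148.
\bibitem{Be} A.L. Besse: {\sl Einstein manifolds.} Springer 1987.
\bibitem{Bo} J.-M. Bony: {\sl Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace.} Journ\'ees \'Equations aux d\'eriv\'ees partielles (1987), Exp. XVI.
\bibitem{Cha} J.M. Chadam: {\sl Global solutions of the Cauchy problem for the (classical) coupled Maxwell--Dirac equations in one space dimension.} J. Funct. Anal. 13 (1973), 173--184.
\bibitem{Ch} X. Chen: {\sl Global stability of Minkowski spacetime for a spin-1/2 field.} arXiv:2201.08280.
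\bibitem{Chr} P.T. Chru\'sciel: {\sl On space-times with $U(1)\times U(1)$ symmetric compact Cauchy surfaces.} Ann. Physics 202 (1990), 100--150.
\bibitem{Da} M. Dafermos: {\sl Spherically symmetric spacetimes with a trapped surface.} Class. Quantum Grav. 22 (2005), 2221--2232.
\bibitem{DR} M. Dafermos and A.D. Rendall: {\sl Inextendibility of expanding cosmological models with symmetry.} Class. Quantum Grav. 22 (2005), L143--L147.
\bibitem{De} V. Delgado: {\sl Global solutions of the Cauchy problem for the (classical) coupled Maxwell--Dirac and other nonlinear Dirac equations in one space dimension.} Proc. AMS 69 (1978), 289--296.
\bibitem{FR} H. Friedrich and A.D. Rendall: {\sl The Cauchy problem for the Einstein equations.} arXiv:gr-qc/0002074.
\bibitem{He} M. Henneaux: {\sl Bianchi type-I cosmologies and spinor fields.} Phys. Rev. D 21 (1980), 857--863.
\bibitem{Ko} J. Kommemi: {\sl The global structure of spherically symmetric charged scalar field spacetimes.} Comm. Math. Phys. 323 (2013), 35--106.
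\bibitem{LMZ} P.G. LeFloch, Y. Ma and W. Zhang: {\sl The global nonlinear stability of Minkowski spacetime with self-gravitating massive Dirac fields.} arXiv:2510.20626.
\bibitem{LR} P.G. LeFloch and A.D. Rendall: {\sl A global foliation of Einstein--Euler spacetimes with Gowdy-symmetry on $T^3$.} Arch. Ration. Mech. Anal. 201 (2011), 841--870.
\bibitem{Mo} V. Moncrief: {\sl Global properties of Gowdy spacetimes with $T^3\times R$ topology.} Ann. Physics 132 (1981), 87--107.
\bibitem{MN} O. M\"uller and N. Nowaczyk: {\sl A universal spinor bundle and the Einstein--Dirac--Maxwell equation as a variational theory.} arXiv:1504.01034.
\bibitem{Ri} H. Ringstr\"om: {\sl On a wave map equation arising in general relativity.} Comm. Pure Appl. Math. 57 (2004), 657--703.
\bibitem{Sm} J. Smulevici: {\sl On the area of the symmetry orbits of cosmological spacetimes with toroidal or hyperbolic symmetry.} Anal. PDE 4 (2011), 191--245.
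\bibitem{Tr} L. Tresoldi: {\sl Nonlinear stability of Schwarzschild black holes for the Einstein-massless Dirac system in spherical symmetry.} arXiv:2611.03708.
\bibitem{ZZ} Y. Zhang and Q. Zhao: {\sl Global solution to nonlinear Dirac equation for Gross--Neveu model in $1+1$ dimensions.} Nonlinear Anal. 118 (2015), 82--96.
\bibitem{ZW} P. Zhao and X. Wu: {\sl On the local existence for the characteristic initial value problem for the Einstein--Dirac system.} arXiv:2509.04167.
\end{thebibliography}
\end{document}
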